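\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\md}{\mathrm d}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hor}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\Bes}{\mathcal B}
\newcommand{\Lop}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
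\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}

\title[The expansion at a non-smooth Killing horizon]{The expansion of a continuous or bounded vacuum metric at a Killing horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"oncke and Petersen proved that the geometry of a non-degenerate Killing horizon determines a smooth vacuum metric to infinite order. We remove the smoothness assumption on the side where the Killing field is timelike. In every dimension, it is enough that the metric is continuous up to the horizon and that the Killing one-form is $C^1$, which is what is needed to define the horizon data. The expansion then exists and converges, and the data determine the metric exactly. In spacetime dimension $4$, for compact cross-sections, even boundedness of the metric is enough. The local version of this last statement is false in every dimension $\geq 6$.
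\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on work of Moncrief \cite{Mon}, Kr\"oncke and Petersen showed in \cite{KP} that the Taylor series of a smooth vacuum metric at a non-degenerate Killing horizon $\Hor$ is determined by a Riemannian metric $\s$ and a Killing vector field $V$ of constant length on $\Hor$. Their proof differentiates Einstein's equation at the horizon infinitely often. The data, in contrast, require very little regularity. They make sense as soon as the spacetime metric is continuous and the one-form dual to the Killing field is $C^1$.

This leaves the question: Do the data determine the metric whenever they are defined? At this regularity there is no expansion to start from, and the curvature might be unbounded. The stationary vacuum equations degenerate at the horizon, and they do have solutions which are singular there while deviating from a regular solution only by an arbitrarily small power of the distance (Example \ref{ex:Kasner}).

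We answer the question affirmatively on the stationary side of the horizon. Our first main result is the following:

\begin{thm}\label{thm:informal1}
In every spacetime dimension $\geq 4$, a stationary vacuum metric with a continuous non-degenerate Killing horizon has a convergent expansion at the horizon. Near the horizon, the metric is determined up to isometry by $\s$ and $V$.
\end{thm}

\noindent
See Theorem \ref{thm:unique} for the precise statement. In the physical dimension we can also dispense with continuity, and with any a priori notion of surface gravity or horizon data:

\begin{thm}\label{thm:informal2}
In spacetime dimension $4$, for compact cross-sections, the same conclusion holds if the orbit space metric and the length of the Killing field are merely comparable, up to constant factors, to those of a regular horizon.
\end{thm}

\noindent
The precise statement is Theorem \ref{thm:bounded}.

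The difficulty is that, after a Wick rotation, the horizon becomes an axis of codimension exactly two. One component of the curvature may then grow like the inverse square of the distance, and this growth is neutral under scaling. The key step in this paper is a pointwise divergence inequality, Proposition \ref{prop:div}, which excludes this mode. It combines the Bianchi identities with the fact that the mode forces the local surface gravity to drift in one direction.

\subsection{Induced data on a continuous horizon}\label{subsec:data}

Let $M$ be a smooth manifold of dimension $n+1\geq4$ with connected boundary $\Hor$. Let $g$ be a continuous Lorentzian metric on $M$ which is smooth and Ricci-flat in the interior. Let $W$ be a smooth vector field on $M$ which is a timelike Killing field in the interior, and write $W^\flat=g(W,\cdot)$.

\begin{definition}\label{def:cont}
We call $\Hor$ a \emph{continuous non-degenerate Killing horizon} if
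\begin{itemize}
\item $V:=W|_\Hor$ is nowhere zero, and is both tangent and orthogonal to $\Hor$,
\item $W^\flat$ is $C^1$ up to $\Hor$, and $\md(g(W,W))$ is nowhere zero along $\Hor$.
\end{itemize}
\end{definition}

Since $W^\flat$ pulls back to zero on $\Hor$, so does $\md W^\flat$. Hence there is a unique continuous one-form $\omega$ on $\Hor$ with
\begin{equation}\label{eq:omega}
\md W^\flat(X,X')=2\omega(X)\,g(W,X'),\qquad X\in T\Hor,\quad X'\in TM|_\Hor .
\end{equation}
For a smooth metric this says that $\n_XW=\omega(X)W$. The identity $\md W^\flat(W,\cdot)=-\md(g(W,W))$ shows that $\kappa:=\omega(V)$ is nowhere zero, and we choose the sign of $W$ so that $\kappa>0$. At this stage $\kappa$ is only a continuous function. As in \cite{KP}, the \emph{induced data} are $(\Hor,\s,V)$, where
\[
\s:=g|_{T\Hor}+\omega\otimes\omega .
\]
This is a continuous Riemannian metric on $\Hor$.

\subsection{Main results}

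\begin{thm}[Uniqueness for continuous metrics]\label{thm:unique}
Let $\Hor$ be a continuous non-degenerate Killing horizon of $(M,g,W)$.
\begin{enumerate}
\item[(a)] A neighborhood of $\Hor$ in $M$ has a real analytic structure in which $g$ and $W$ are analytic up to $\Hor$. This structure is locally bi-Lipschitz equivalent to the given one, and smoothly compatible with it in the interior. The function $\kappa$ is constant, and the analytic horizon data give curves in $\Hor$ the same lengths as $\s$ does.
\item[(b)] Suppose that $(\hat M,\hat g,\hat W)$ has a continuous non-degenerate Killing horizon with the same data $(\Hor,\s,V)$. Then the identity of $\Hor$ extends to a homeomorphism between neighborhoods of $\Hor$ in $M$ and $\hat M$ which, in the interior, is a smooth isometry taking $W$ to $\hat W$.
\end{enumerate}
\end{thm}

The other results are stated on the space of orbits of $W=\partial_t$. We write
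\begin{equation}\label{eq:g}
g=-N^2(\md t+\theta)^2+h,
\end{equation}
where the function $N>0$, the one-form $\theta$ and the Riemannian metric $h$ live on the orbit space. Let
\[
B_R^+:=\{(\rho,x)\in\R\times\R^{n-1}:\ \rho>0,\ \rho^2+|x|^2<R^2\},
\]
with Euclidean metric $\delta$.

\begin{definition}\label{def:regular}
A smooth vacuum metric \eqref{eq:g} on $\R\times B_R^+$ is \emph{$A$-bounded} if
\[
A^{-2}\delta\leq h\leq A^2\delta,\qquad A^{-1}\rho\leq N\leq A\rho .
\]
The boundary point $0$ is \emph{regular} if over a neighborhood of it there are smooth spacetime coordinates $U_+>0$, $U_->0$, $X\in\R^{n-1}$ such that
\begin{itemize}
\item $W=\kappa\,(U_+\partial_{U_+}-U_-\partial_{U_-})$ for a constant $\kappa>0$,
\item $(\rho,x)\mapsto(\sqrt{U_+U_-},X)$ is a bi-Lipschitz map between neighborhoods of $0$ in the half-space, fixing $0$,
\item $g$ extends to a real analytic Lorentzian metric on $\{|U_+U_-|<c,\ |X|<c\}$ for some $c>0$.
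\end{itemize}
\end{definition}

\noindent
No condition is imposed on $\theta$, or on any derivative of $h$ and $N$.

\begin{thm}[Bounded metrics in dimension $4$]\label{thm:bounded}
Let $(S,\gamma)$ be a closed connected Riemannian surface, and let \eqref{eq:g} be a smooth vacuum metric on $\R\times(0,1]_\rho\times S$. Assume that, for some $A$,
\[
A^{-2}(\md\rho^2+\gamma)\leq h\leq A^2(\md\rho^2+\gamma),\qquad A^{-1}\rho\leq N\leq A\rho .
\]
Then every point of $\{0\}\times S$ is regular. Consequently, a real analytic non-degenerate Killing horizon can be attached at $\rho=0$, and its data determine $g$ near it up to isometry.
\end{thm}

\begin{remark}
Take coordinates $(v,y,x)$ with $W=\partial_v$ and horizon $\{y=0\}$. The hypothesis of Theorem \ref{thm:bounded} holds, with $\rho=\sqrt y$, if $g$ and $g^{-1}$ are bounded, $-g(W,W)$ is comparable to $y$, and $g(W,\partial_{x^a})=O(\sqrt y)$. Indeed, $h=g+N^{-2}W^\flat\otimes W^\flat$ is then bounded in the coordinates $(\rho,x)$, and $\det h=4y|\det g|/N^2$ is bounded below.
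\end{remark}

Both theorems are deduced from the following local criterion, in which $\Rm$ is the curvature tensor of $h$.

\begin{thm}[Regularity of the horizon]\label{thm:criterion}
For every $n\geq3$ and $A\geq1$ there is an $\e>0$ with the following property. If $g$ is $A$-bounded on $B_1^+$ and
\[
\limsup_{(\rho,x)\to0}\rho^2|\Rm|<\e,
\]
then $0$ is regular.
\end{thm}

\subsubsection{Sharpness}

\begin{example}\label{ex:Kasner}
The static Kasner metrics
\begin{equation}\label{eq:Kasner}
-\rho^{2p_0}\md t^2+\md\rho^2+\sum_{a=1}^{n-1}\rho^{2p_a}\md x_a^2,\qquad \sum_{j=0}^{n-1}p_j=\sum_{j=0}^{n-1}p_j^2=1,
\end{equation}
are vacuum, and we may take $x$ in a torus. If $p_0<1$ is close to $1$, then $\rho^2|\Rm|$ is as small as we like, but the Kretschmann scalar is unbounded. So the constant $A$ in Theorems \ref{thm:bounded} and \ref{thm:criterion} cannot be replaced by $A\rho^{-\eta}$ for any $\eta>0$.
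\end{example}

\begin{example}\label{ex:Bohm}
For every $n+1\geq6$ there is an $A$-bounded static vacuum metric, with $\rho^2|\Rm|$ bounded, for which $0$ is not regular. B\"ohm \cite{Bo} constructed non-round Einstein metrics $\md s^2+a(s)^2g_{S^2}+b(s)^2g_{S^2}$ on $S^5\subset\R^3\times\R^3$. Normalize one of them by $\Ric=4$. Its cone is a Ricci-flat, non-flat, $O(3)\times O(3)$-invariant metric on $\R^6\setminus\{0\}$, uniformly equivalent to the Euclidean metric. Use polar coordinates $(\rho,\tau)$ in the first two variables. By reflection symmetry the cone metric is $N^2\md\tau^2+h$, so $-N^2\md t^2+h$ is an $A$-bounded vacuum metric. Its Kretschmann scalar is that of the cone, which is non-zero and homogeneous of degree $-4$. Hence $0$ is not regular. Products with Euclidean spaces give the higher dimensions.
\end{example}

\begin{remark}
We do not decide whether boundedness suffices locally in dimensions $4$ and $5$, or for compact cross-sections in dimensions $\geq5$. We also make no claim about the side of a non-smooth horizon on which $W$ is spacelike.
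\end{remark}

\subsubsection{Relation to earlier results}

Mars and S\'anchez-P\'erez \cite{MS1,MS2} extended the results of \cite{KP} to a cosmological constant and to horizons with zeros of $W$, and proved formal existence in all dimensions. Freitas and Rodrigues \cite{FR} treat the static expansion from Riemannian data. All of these works assume smoothness up to the horizon.

Chru\'sciel \cite{Chr} proved one-sided analyticity of smooth static metrics at non-degenerate horizons by a Wick rotation, noting that some finite number of derivatives suffices. He also wrote down the complex metric needed in the stationary case, and work on that case is listed as in preparation in \cite{CM}. Subsection \ref{subsec:expansion}, which passes from Lipschitz to analytic regularity, implements this idea. The new content of the present paper lies in reaching Lipschitz regularity from no derivative bounds at all.

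For Riemannian Einstein metrics, Shi and Tam \cite{ST} remove singular sets of codimension greater than one when the metric is Lipschitz. Antonelli and Sz\'ekelyhidi \cite{AS} study bounded metrics, with results that cover submanifolds of codimension three. Neither applies to a continuous complex metric along an axis of codimension two.

The interior estimates we use are those of Anderson \cite{And}. The combination of Bochner and Gauss--Bonnet formulas on level sets in Section \ref{sec:four} goes back to Israel \cite{Isr}, and we treat critical points as Stern does \cite{Ste}. Lorentzian continuations of B\"ohm's metrics were considered by Gibbons, Hartnoll and Pope \cite{GHP}.

\section{Regularity of the horizon}\label{sec:reg}

In this section we prove Theorem \ref{thm:criterion}. Until Subsection \ref{subsec:expansion}, constants depend only on $n$ and $A$, unless indicated otherwise. Derivatives, norms and curvatures refer to $h$.

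\subsection{The orbit space}

Put $F=\md\theta$, $(F\circ F)_{ij}=F_{il}F_j{}^l$ and $|F|^2=F_{ij}F^{ij}$. The vacuum equations are
\begin{equation}\label{eq:vac}
\begin{gathered}
\Ric=N^{-1}\n^2N-\tfrac12N^2F\circ F,\qquad \Delta N=-\tfrac14N^3|F|^2,\\
\md F=0,\qquad \dv(N^3F)=0 .
\end{gathered}
\end{equation}
In particular, $\Scal=-\frac34N^2|F|^2$. The equations are invariant under $(h,N,F)\mapsto(a^2h,a'N,aF/a')$ for constants $a,a'>0$. Taking $a=a'$ and dilating the coordinates by $a$ preserves $A$-boundedness and the quantities $\rho^2|\Rm|$ and $N^2|F|$. We call this operation a \emph{dilation}.

We also use the auxiliary Riemannian metric
\[
\bar g:=N^2\md\tau^2+h,
\]
with curvature tensor $\bar R$. By \eqref{eq:vac}, its Ricci tensor $\overline{\Ric}$ is quadratic in $NF$, and $|\bar R|$ is comparable to $|\Rm|$.

\begin{lemma}\label{le:interior}
Suppose that $A^{-2}\delta\leq h\leq A^2\delta$, $A^{-1}\leq N\leq A$ and $|\Rm|\leq A$ on the unit ball of $\R^n$. Then, on the ball of radius $\frac12$, the fields $h$, $N$, $F$ are bounded in every $C^j$ in harmonic charts of definite size, and
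\[
|\n^jF|\lesssim_j\sup|F|,\qquad |\bar\n^j\bar R|\lesssim_j\sup|\bar R| .
\]
\end{lemma}

\begin{proof}
The bounds on volume and curvature give harmonic charts of definite size in which $h$ is bounded in $W^{2,p}$. The formula for $\Scal$ bounds $F$. Elliptic regularity for \eqref{eq:vac} then improves $N$, $F$ and $h$ in turn, as in \cite[Lemma 1.3]{And}. The last two estimates are the interior estimates for the linear system satisfied by $F$ and for
\begin{equation}\label{eq:LapR}
\bar\Delta\bar R=\bar R*\bar R+\bar\n^2\overline{\Ric},
\end{equation}
where we use $|F|^2\lesssim|\bar R|$. Here and below, $*$ and the term $\bar\n^2\overline{\Ric}$ stand for linear combinations of contractions.
\end{proof}

After a dilation, the lemma applies on the ball of radius $\rho(p)/2$ about a point $p$.

\begin{lemma}\label{le:flat}
Let $g_i$ be $A$-bounded on $B^+_{L_i}$, with $L_i\to\infty$ and $\sup\rho^2|\Rm_i|\to0$. Modulo diffeomorphisms, a subsequence converges smoothly on compact sets to
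\[
h=\md s^2+|\md x|^2,\qquad N=cs,\qquad F=0\qquad\text{on }(0,\infty)\times\R^{n-1},
\]
where $A^{-2}\leq c\leq A^2$. The original coordinates converge to a bi-Lipschitz homeomorphism of half-spaces.
\end{lemma}

\begin{proof}
By Lemma \ref{le:interior} and the Arzel\`a--Ascoli theorem, there is a smooth limit which is bi-Lipschitz to the half-space. It is flat, so $F=0$ and $\n^2N=0$. As $N$ is comparable to $\rho$, the parallel field $\n N$ is non-zero, and its flow lines exist as long as $N>0$. The limit therefore splits as the product of $(0,\infty)$ and a complete, flat, simply connected manifold.
\end{proof}

Set $k:=|\n N|$. By Lemma \ref{le:flat}, if $\e$ is small, the hypothesis of Theorem \ref{thm:criterion} implies the following after a dilation.

\begin{assumption}\label{ass}
The metric is $A$-bounded on $B_2^+$, where moreover $\rho^2|\Rm|\leq\e$ and $(2A^2)^{-1}\leq k\leq2A^2$.
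\end{assumption}

We prove two decay estimates by contradiction, using the next two lemmas. Let $d(p):=1-|p|$.

\begin{lemma}\label{le:select}
Consider a class of solutions satisfying Assumption \ref{ass}, and a continuous dilation invariant quantity $0\leq u\leq1$. Suppose that there are no $\e,K>0$ such that
\[
u\leq K(\rho/d)^{3/2}\quad\text{on }B_1^+
\]
holds throughout the class. Then there are solutions with $\e_i\to0$ and points $p_i$ with the following properties. The numbers $m_i:=u(p_i)$ satisfy $\rho(p_i)^{3/2}/m_i\to0$. After translating and dilating $p_i$ to $(1,0)$, we have
\begin{equation}\label{eq:growth}
u\leq6m_i(1+\rho)^{3/2}\quad\text{on }B^+_{L_i},\qquad L_i\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the estimate fails with the constant $K$. For small $r_0>0$, the supremum of $u\cdot(d/(\rho+r_0))^{3/2}$ is finite and exceeds $K$. Choose $p$ at which at least half of the supremum is attained. Then $u(p)\geq\frac K2(\rho(p)/d(p))^{3/2}$. Hence $d(p)/\rho(p)\geq(K/2)^{2/3}$ and $\rho(p)^{3/2}/u(p)\leq2/K$. For $|q-p|\leq d(p)/2$ we have
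\[
u(q)\leq2^{5/2}u(p)\Big(\frac{\rho(q)+r_0}{\rho(p)+r_0}\Big)^{3/2}\leq6u(p)\Big(1+\frac{\rho(q)}{\rho(p)}\Big)^{3/2}.
\]
Now let $K\to\infty$ and $\e\to0$.
\end{proof}

\begin{lemma}\label{le:Liouville}
Let $w$ be a smooth solution of
\begin{equation}\label{eq:model}
\partial_s^2w-3s^{-1}\partial_sw+\Delta_xw=0\quad\text{on }(0,\infty)\times\R^{n-1},
\end{equation}
with $|w|\leq C(1+s)^3$. If $w(s_j,\cdot)\to0$ in $L^1_{\mathrm{loc}}$ for some sequence $s_j\to0$, then $w=0$.
\end{lemma}

\begin{proof}
After convolving in $x$ with a test function, we may assume that the convergence is locally uniform. For $\eta>0$, the function $\eta(1+s^4+ns^2+|x|^2)$ is a supersolution. It dominates $|w|$ on the boundary of $\{s_j<s<R_1,\ |x|<R_2\}$ if we choose first $R_1$, then $R_2$, and then $j$ large. Apply the maximum principle and let $\eta\to0$.
\end{proof}

\subsection{The twist}

\begin{prop}\label{prop:twist}
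Under Assumption \ref{ass} with $\e$ small, $N^2|F|\lesssim\rho^{3/2}$ on $B^+_{1/2}$.
\end{prop}

\begin{proof}
Otherwise we apply Lemma \ref{le:select} to $u=N^2|F|\lesssim\sqrt\e$. By Lemmas \ref{le:interior} and \ref{le:flat}, the forms $F_i/m_i$ subconverge to a two-form $F\neq0$ on the flat half-space with
\[
\md F=0,\qquad\dv(s^3F)=0,\qquad s^2|F|\lesssim(1+s)^{3/2}.
\]
In components,
\[
\partial_s(s^3F_{sa})+s^3\partial_bF_{ba}=0,\qquad\partial_bF_{sb}=0,\qquad\partial_sF_{ba}=\partial_bF_{sa}-\partial_aF_{sb}.
\]
It follows that $w=s^3F_{sa}$ solves \eqref{eq:model}. Since $|w|\lesssim s(1+s)^{3/2}$, Lemma \ref{le:Liouville} gives $F_{sa}=0$. Then $F_{ab}$ is independent of $s$ and tends to zero as $s\to\infty$. So $F=0$, a contradiction.
\end{proof}

After one more dilation we may assume that $N^2|F|\lesssim\rho^{3/2}$ on $B_2^+$. By Lemma \ref{le:interior},
\begin{equation}\label{eq:b}
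\rho^{2+j}|\bar\n^j\overline{\Ric}|\lesssim b:=\beta\rho^3\quad\text{on }B_1^+,\qquad j=0,1,2,
\end{equation}
with $\beta=1$. We keep the parameter $\beta$ because it changes under dilations. We always have $b\leq1$.

\subsection{The curvature components}

\subsubsection{Notation}

Let
\[
\nu:=k^{-1}\n N,\qquad e_0:=N^{-1}\partial_\tau,\qquad r:=N/k,\qquad Z:=r\nu,\qquad\ell:=\log k .
\]
Note that $r$ is comparable to $\rho$. Let $\T$ be the tangent bundle of the level sets of $N$ in the orbit space, with the connection $\n'$ obtained from $\n$ by orthogonal projection. On functions and on tensors over $\T$, define
\[
\D:=r\n',\qquad\Bes:=r^2N^{-1}\dv(N\n'\,\cdot\,),\qquad\Lop:=\Bes-4Z,
\]
where $Z$ acts as $\n'_Z$. For the measure $\md\mu:=r^{-2}N\,\md\mathrm{vol}_h$, which is comparable to $\rho^{-1}\md\rho\,\md x$, we have
\begin{equation}\label{eq:mu}
\Bes f=\dv_\mu(r^2\n f),\qquad\dv_\mu Z=\Bes\log N=r^2N^{-1}\Delta N=O(b).
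\end{equation}
On the flat half-space, $Z=s\partial_s$, and $s^{-2}\Lop$ is the operator in \eqref{eq:model}.

Put $Y:=r^2\bar R$, with the convention that $\bar R(X,X',X',X)$ is a sectional curvature. We consider three tensors over $\T$:
\[
Y_0:=Y(\cdot,\cdot,\cdot,\cdot),\qquad Y_1:=Y(\nu,\cdot,\cdot,\cdot),\qquad P=Y_2:=Y(\nu,\cdot,\cdot,\nu)-Y(e_0,\cdot,\cdot,e_0).
\]
Components of $Y$ with exactly one entry $e_0$ vanish. By \eqref{eq:b}, the following hold up to $O(b)$:
\begin{itemize}
\item $P$ is trace-free,
\item $Y(\nu,\cdot,\cdot,\nu)+Y(e_0,\cdot,\cdot,e_0)$ and $Y(e_0,\nu,\nu,e_0)$ are traces of $Y_0$,
\item $Y(e_0,\nu,\cdot,e_0)$ is a trace of $Y_1$.
\end{itemize}
So we may identify $Y$ with $(Y_0,Y_1,P)$. Since $\bar R(e_0,\cdot,\cdot,e_0)=-N^{-1}\n^2N$, we have
\begin{equation}\label{eq:conn}
r\,h(\n_X\nu,X')=-Y(e_0,X,X',e_0),\qquad r\,X\ell=-Y(e_0,X,\nu,e_0)
\end{equation}
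for $X'\in\T$ and any vector $X$ on the orbit space. Finally, set
\[
\varphi:=\ell-\tfrac12Z\ell,\qquad E:=|Y_0|+|Y_1|+|\D Y_0|+|\D Y_1|+|\D P| .
\]
Then $\varphi$ is bounded and $|P|+E\lesssim\e$. By \eqref{eq:conn}, $\D\ell$ involves only $Y_0$ and $Y_1$ up to $O(b)$, so
\begin{equation}\label{eq:dphi}
|\D\varphi|\lesssim E+b .
\end{equation}

\begin{notation}
The symbol $Q$ stands for any expression
\[
Y*Y+Y*\D Y+Y*Y*Y+O(b),
\]
in which the contractions have constant coefficients depending only on $n$.
\end{notation}

\subsubsection{The equations}

\begin{lemma}\label{le:structure}
We have
\begin{gather}
(\Lop+4-j^2)Y_j=Q,\qquad j=0,1,2,\label{eq:second}\\
(Z-3)Y_1=\D*P+Q,\qquad(Z-2)Y_0=\D*Y_1+Q,\label{eq:first}\\
\Lop\varphi=Q,\label{eq:phi}
\end{gather}
where $\D*P$ and $\D*Y_1$ are linear in $\D P$ and $\D Y_1$.
\end{lemma}

\begin{proof}
Extend $\n'$ by declaring $\nu$ and $e_0$ parallel, and write $\bar\n=\n'+a$. From $\bar\n_{e_0}\nu=e_0/r$ and $\bar\n_{e_0}e_0=-\nu/r$ we get $a(e_0)=J/r$, where $J$ generates the rotations of the plane spanned by $\nu$ and $e_0$. In directions orthogonal to $e_0$, the form $ra$ is linear in $Y$ by \eqref{eq:conn}. As everything is independent of $\tau$,
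\[
r^2\bar\Delta\bar R=(\Bes+J^2)\bar R+Y*\D\bar R+(Y+\D Y+Y*Y)*\bar R,
\]
up to $O(b/r^2)$. On the component $Y_j$, the operator $J^2$ acts as $-j^2$. Next, $\D\log r=\nu^\flat-\D\ell$ and $\Bes\log r=-\Bes\ell+O(b)$, with $\D\ell$ linear in $Y$. Hence
\[
r^2\Bes(r^{-2}Y_j)=(\Bes-4Z+4)Y_j+Q .
\]
Together with \eqref{eq:LapR}, this proves \eqref{eq:second}.

For $X,X'\in\T$, the second Bianchi identity reads
\[
\bar\n_U\bar R(X,X',\cdot,\cdot)=\bar\n_X\bar R(U,X',\cdot,\cdot)-\bar\n_{X'}\bar R(U,X,\cdot,\cdot).
\]
Taking $U=\nu$ and the last two entries in $\T$ gives the equation for $Y_0$ in \eqref{eq:first}. For $Y_1$, take $U=\nu$ with last entries $(\nu,X'')$, and subtract the identity for $U=e_0$ with last entries $(e_0,X'')$. The right hand sides combine into derivatives of $r^{-2}P$, up to quadratic terms. On the left we use
\[
\bar\n_{e_0}\bar R(X,X',e_0,X'')=r^{-1}\bar R(X,X',\nu,X''),
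\]
and obtain $(\n'_\nu-r^{-1})(r^{-2}Y_1)$, again up to quadratic terms. This proves \eqref{eq:first}.

Bochner's formula for $N$ and \eqref{eq:vac} give
\[
r^2\Delta\ell=Z\ell+r^2k^{-2}|\n^2N|^2-2|\D\ell|^2+O(b).
\]
Thus $(\Bes-2Z)\ell=Q$, that is, $\Lop\ell=-2Z\ell+Q$. The function $Z\ell=-Y(e_0,\nu,\nu,e_0)$ is a $J$-invariant component of $Y$, so the computation leading to \eqref{eq:second} gives $\Lop(Z\ell)=-4Z\ell+Q$. Combining the two proves \eqref{eq:phi}.
\end{proof}

Two of the quadratic terms need to be known precisely. They can be read off from the Kasner metrics.

\begin{lemma}\label{le:Kasner}
For $\e$ small,
\[
|\Lop P|\lesssim|P|E+E^2+|P|^3+b,\qquad\Lop\varphi\geq\tfrac14|P|^2-C(E^2+b).
\]
\end{lemma}

\begin{proof}
Every expression $Q$ has the form
\[
q(P,P)+O(|P|E+E^2+|P|^3+b),
\]
where $q$ is a universal $O(n-1)$-equivariant quadratic map on trace-free symmetric matrices. The identities of Lemma \ref{le:structure} are local, and hold for \eqref{eq:Kasner} with $b=0$. Let $p=(p_1,\dots,p_{n-1})$ be small and $p_0$ close to $1$. The Kasner relations give $1-p_0=\sum_ap_a=\frac12|p|^2+O(|p|^4)$, and to first order $p$ can be any trace-free vector. We have $r=\rho/p_0$, and the sectional curvatures of $\bar g$ are $p_j(1-p_j)\rho^{-2}$ and $-p_ip_j\rho^{-2}$. Therefore
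\[
P=2\operatorname{diag}(p)+O(|p|^2),\qquad Y_1=0,\qquad Y_0=O(|p|^2),\qquad\D Y=0 .
\]
Since $\Lop P=0$, the map $q$ in the equation for $P$ vanishes. Moreover, $\varphi$ is an affine function of $\log N$ with slope $(p_0-1)/p_0$, so
\[
\Lop\varphi=4(1-p_0)/p_0=\tfrac12|P|^2+O(|p|^3).
\]
Thus $q(P,P)=\frac12|P|^2$ in \eqref{eq:phi}. Young's inequality finishes the proof.
\end{proof}

\subsection{A divergence inequality}

\begin{prop}\label{prop:div}
For $\e$ small, there are constants $c,\lambda>0$ and a vector field
\begin{equation}\label{eq:X}
\X=e^{\lambda\varphi}\big(-4|P|^2Z+r\cdot O(|P|E+E^2+|P|^2b)\big)
\end{equation}
such that
\begin{equation}\label{eq:div}
\dv_\mu\X\geq c\,(E^2+|P|^4)-Cb\,(|P|+E+b).
\end{equation}
\end{prop}

\begin{proof}
Write $b':=b(|P|+E+b)$. Any $Q$ satisfies $|Q|^2\lesssim\mathcal R:=|P|^4+\e E^2+b'$. Lemmas \ref{le:structure} and \ref{le:Kasner} give
\begin{align*}
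\Lop|P|^2&\geq2|\D P|^2-C|P|^2E-C\mathcal R,\\
Z|Y_1|^2&\geq5|Y_1|^2-C|\D P|^2-C\mathcal R,\\
\Bes|Y_1|^2&\geq|\D Y_1|^2-C|Y_1|^2-C\mathcal R,\\
Z|Y_0|^2&\geq3|Y_0|^2-C|\D Y_1|^2-C\mathcal R,\\
\Bes|Y_0|^2&\geq|\D Y_0|^2-C|Y_0|^2-C\mathcal R.
\end{align*}
We add these with weights $1,\eta,\eta^2,\eta^3,\eta^4$, for a small fixed $\eta>0$. By \eqref{eq:mu}, the left hand side is, up to $O(b')$, the $\mu$-divergence of
\[
\X_0:=r^2\n\big(|P|^2+\eta^2|Y_1|^2+\eta^4|Y_0|^2\big)+\big(-4|P|^2+\eta|Y_1|^2+\eta^3|Y_0|^2\big)Z .
\]
We apply Young's inequality to $|P|^2E$ and take $\e$ small, and obtain
\[
\dv_\mu\X_0\geq c_0E^2-C_0|P|^4-Cb' .
\]
Note that $\X_0=-4|P|^2Z+r\cdot O(|P|E+E^2)$.

The term $|P|^4$ still has the wrong sign. To correct it, set
\[
\X:=e^{\lambda\varphi}\big(\X_0+\lambda|P|^2r^2\n\varphi\big).
\]
This has the form \eqref{eq:X} by \eqref{eq:dphi}. We compute
\begin{align*}
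e^{-\lambda\varphi}\dv_\mu\X&=\dv_\mu\X_0+\lambda|P|^2\Lop\varphi+\lambda^2|P|^2|\D\varphi|^2+\lambda\,O\big((|P|E+E^2)|\D\varphi|\big)\\
&\geq(c_0-C\lambda\e)E^2+(\lambda/4-C_0)|P|^4-C(1+\lambda)b',
\end{align*}
using Lemma \ref{le:Kasner} and \eqref{eq:dphi}. Choose $\lambda=4C_0+4$, and then $\e$ small. Since $\varphi$ is bounded, \eqref{eq:div} follows.
\end{proof}

\subsection{Decay of the curvature}

\begin{prop}\label{prop:decay}
Under Assumption \ref{ass} and \eqref{eq:b}, with $\e$ small, $|Y|\lesssim\rho^{3/2}$ on $B^+_{1/2}$.
\end{prop}

\begin{proof}
Otherwise we apply Lemma \ref{le:select} to $u=|Y|$, and we often drop the index $i$. After the dilation, \eqref{eq:b} holds with $\beta=\rho(p_i)^3=o(m)$. By \eqref{eq:growth} and Lemma \ref{le:interior},
\[
|P|+E\lesssim m(1+\rho)^{3/2}.
\]
By Lemmas \ref{le:interior} and \ref{le:flat}, a subsequence of $Y/m$ converges smoothly on compact subsets of the open half-space. The limit $Y^\infty$ is non-zero and satisfies $|Y^\infty|\lesssim(1+s)^{3/2}$. Since $\e_i\to0$ and $\beta=o(m)$, it solves \eqref{eq:second} and \eqref{eq:first} on the flat half-space with $Q=0$. The main point is to show that $P^\infty$ vanishes on the boundary.

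Let $\zeta\geq0$ be a Lipschitz function with compact support in the \emph{closed} half-space. Constants may now depend on $\zeta$. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_a:=\chi(N/a)$ for $0<a<1$. On the support of $\zeta$ we have
\[
|\X|\lesssim\rho(|P|+E)^2\lesssim\rho m^2,
\]
and the error term in \eqref{eq:div} has $\mu$-integral $o(m^2)$. The part of the strip $\{a\leq N\leq2a\}$ in the support of $\zeta$ has $\mu$-measure $\lesssim1$. Testing \eqref{eq:div} with $\zeta\chi_a$ gives
\begin{equation}\label{eq:test}
\begin{split}
c\int\zeta\chi_a(E^2+|P|^4)\,\md\mu\leq{}&-\int\chi_a\langle\X,\n\zeta\rangle\,\md\mu\\
&+C\int_{a\leq N\leq2a}\zeta(|P|+E)^2\,\md\mu+o(m^2).
\end{split}
\end{equation}
The right hand side is $\lesssim m^2$. Letting $a\to0$, we find
\begin{equation}\label{eq:L2}
\int\zeta\,(E^2+|P|^4)\,\md\mu\lesssim m^2 .
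\end{equation}
In particular, for each fixed $i$, the function $\zeta(|P|+E)^4$ is $\mu$-integrable. By the Cauchy--Schwarz inequality, the integral over the strip in \eqref{eq:test} therefore tends to zero as $a\to0$. We conclude that
\[
-\int\langle\X,\n\zeta\rangle\,\md\mu\geq-o(m^2).
\]

The same argument applies to $\zeta(1-\chi_a)$ in place of $\zeta$, for fixed $a$. By \eqref{eq:X}, for large $i$,
\[
\langle\X,\n N\rangle\leq e^{\lambda\varphi}N(-2|P|^2+CE^2)
\]
on the support of $\zeta$. The term containing $\n\zeta$ is $O(am^2)$. Hence
\[
\int\zeta\,\chi'(N/a)\,|P|^2\,\md\mu\lesssim\int_{a\leq N\leq2a}\zeta E^2\,\md\mu+am^2+o(m^2).
\]
Divide by $m^2$ and let $i\to\infty$. By \eqref{eq:L2} and Fatou's lemma, $\zeta(E^\infty)^2$ is $\mu$-integrable. It follows that
\[
\lim_{a\to0}\int\zeta\,\chi'(N/a)\,|P^\infty|^2\,\md\mu=0
\]
for every $\zeta$. A diagonal argument yields $s_j\to0$ with $P^\infty(s_j,\cdot)\to0$ in $L^2_{\mathrm{loc}}$.

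The components of $P^\infty$ solve \eqref{eq:model}, so $P^\infty=0$ by Lemma \ref{le:Liouville}. By \eqref{eq:first}, $s^{-3}Y_1^\infty$ is then independent of $s$, and the growth bound forces $Y_1^\infty=0$. In the same way $s^{-2}Y_0^\infty$ is independent of $s$, so $Y_0^\infty=0$. This contradicts $Y^\infty\neq0$.
\end{proof}

\subsection{The expansion}\label{subsec:expansion}

From now on, constants may depend on $g$. Propositions \ref{prop:twist} and \ref{prop:decay} and Lemma \ref{le:interior} give, near $0$,
\begin{equation}\label{eq:decay}
|\n^2N|+\rho|\n^3N|\lesssim\rho^{1/2},\qquad|F|+\rho|\n F|\lesssim\rho^{-1/2}.
\end{equation}
In particular $|\n k|\lesssim\rho^{1/2}$. Integrating along vertical and horizontal segments, we get $k=\kappa+O(\rho^{3/2})$ for a \emph{constant} $\kappa>0$. We rescale $W$ so that $\kappa=1$.

\subsubsection{A geometric gauge}

\begin{lemma}\label{le:gauge}
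Near $0$ there are coordinates $(s,x)$ on the orbit space, bi-Lipschitz equivalent to the given ones, and a choice of $t$, such that
\[
N=s,\qquad h=k^{-2}\md s^2+\gamma_{ab}\md x^a\md x^b,\qquad\theta=\theta_a\md x^a .
\]
The functions $\gamma_{ab}$ and $s\theta_a$ are Lipschitz, and the $\theta_a$ are bounded.
\end{lemma}

\begin{proof}
Fix a small $s_0>0$, and let $\pi$ be the projection to $\{N=s_0\}$ along the flow of $k^{-2}\n N$. Along this flow, the metrics $\gamma$ on the level sets satisfy
\[
\partial_s\gamma=2k^{-2}\n^2N|_\T=O(s^{1/2})\gamma .
\]
So they are uniformly equivalent, and $\pi$ is Lipschitz and extends to $\rho=0$. Let $x$ be coordinates on $\{N=s_0\}$ centered at $\pi(0)$, extended to be constant along the flow. Then $h$ has the stated form and is uniformly equivalent to $\md s^2+|\md x|^2$. By \eqref{eq:decay},
\[
|\partial_s\partial_x\gamma|\lesssim s^{-1/2}+s^{1/2}|\partial_x\gamma|,
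\]
so $\partial_x\gamma$ is bounded by Gr\"onwall's inequality. Adding a function of $(s,x)$ to $t$, we arrange that $\theta(\partial_s)=0$. Then $\partial_s\theta_a=F_{sa}=O(s^{-1/2})$ and $\partial_s\partial_x\theta_a=O(s^{-3/2})$. Integrating from $s_0$ gives $\theta_a=O(1)$ and $\partial_x\theta_a=O(s^{-1/2})$.
\end{proof}

\subsubsection{The Wick rotation}

Given coordinates $(U_+,U_-,X)$ with $U_\pm>0$, say that a function has \emph{weight} $j\in\mathbb Z$ if it is of the form $U_+^jf(U_+U_-,X)$. Its \emph{rotation} is the function $z^jf(|z|^2,X)$, defined for $z\in\mathbb C\setminus\{0\}$. Rotation is injective, respects products, and turns $\partial_{U_+},\partial_{U_-},\partial_X$ into $\partial_z,\partial_{\bar z},\partial_X$. The components of a boost invariant metric have definite weights. Such a metric therefore has a rotation, which is a complex symmetric tensor invariant under $z\mapsto e^{i\alpha}z$ and satisfies the same differential equations.

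\begin{proof}[Proof of Theorem \ref{thm:criterion}]
First rotate $g$ in the coordinates $(se^{t},se^{-t},x)$. With $z=se^{i\tau}$, the result is
\[
G=|\md z|^2+(k^{-2}-1)\md s^2+\gamma-2i\,(s\,\md\tau)(s\theta)-(s\theta)^2 .
\]
In Cartesian coordinates, the forms $\md s$ and $s\,\md\tau$ are bounded and have derivatives $O(1/s)$. By Lemma \ref{le:gauge} and the estimates for $k$, the tensor $G$ is thus Lipschitz across the axis $\{z=0\}$. After a linear change of $x$ and a dilation, it is as close as we like to the Euclidean metric in the Lipschitz norm on the unit ball of $\R^{n+1}$.

Fix $p>2(n+1)$. By perturbation from the Euclidean Laplacian, the Dirichlet problem for $\Delta_G$ on this ball is uniquely solvable in $W^{2,p}$. The solutions with boundary values $z$, $\bar z$, $x^a$ are close to these functions in $W^{2,p}\subset C^1$, and are smooth off the axis. By uniqueness and rotation invariance they have the form
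\[
y^+=zu_+,\qquad y^-=\bar zu_-,\qquad y^a=X^a,
\]
where $u_\pm$ and $X^a$ depend only on $(s,x)$. These functions are real, because $G$ and the boundary values are invariant under $\tau\mapsto-\tau$ followed by complex conjugation. The $C^1$ estimate shows that $|u_\pm-1|+s|\partial u_\pm|$ is small. Applying $s^{-1}\partial_\tau$ to
\[
\partial_{\bar z}y^+=\frac{z^2}{2s}\,\partial_su_+,\qquad\partial_xy^+=z\,\partial_xu_+
\]
gives $|\partial u_+|\lesssim|\partial^2y^+|$, and likewise for $u_-$. Hence $u_\pm\in W^{1,p}$. Moreover,
\[
\Xi(z,x):=(\hat z,X),\qquad\hat z:=z\sqrt{u_+u_-},
\]
has differential close to the identity. So it is a bi-Lipschitz homeomorphism onto its image, preserving the axis and smooth off it. We translate $X$ so that $\Xi(0)=0$.

Undoing the rotation, we see that $U_\pm:=se^{\pm t}u_\pm$ and $X^a$ are wave coordinates for $g$, with $U_+U_-=|\hat z|^2$ and $W=U_+\partial_{U_+}-U_-\partial_{U_-}$. Let $\hat G$ be the rotation of $g$ in these new coordinates. If the component $g^{\alpha\beta}$ of the inverse metric has weight $j$, then
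\[
\hat G^{\alpha\beta}\circ\Xi=(u_-/u_+)^{j/2}\,G^{-1}(\md y^\alpha,\md y^\beta).
\]
Thus $\hat G^{-1}$ lies in $W^{1,p}$ and is uniformly close to the inverse Euclidean metric. Off the axis it satisfies the vacuum equations in wave coordinates,
\begin{equation}\label{eq:reduced}
\partial_\alpha\big(\hat G^{\alpha\beta}\partial_\beta\hat G^{\mu\nu}\big)=\mathcal Q^{\mu\nu}(\hat G^{-1},\partial\hat G^{-1}),
\end{equation}
with $\mathcal Q$ rational in its first argument and quadratic in its second. A cutoff at distance $a$ from the axis has gradient of size $O(a^{2/p'-1})$ in $L^{p'}$, and $p'<2$. So \eqref{eq:reduced} holds weakly across the axis. The system is elliptic, with H\"older coefficients and right hand side in $L^{p/2}$. By Schauder theory $\hat G$ is smooth. Smooth solutions of analytic elliptic systems are analytic \cite{Mor}, so $\hat G$ is real analytic.

By rotation invariance, the Taylor series of $\hat G^{\alpha\beta}$ at $0$ contains only monomials $\hat z^{\,l}\bar{\hat z}^{\,l'}X^I$ with $l-l'=j$. Consequently,
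\[
g^{\alpha\beta}=U_+^{j}f(U_+U_-,X)\quad\text{if }j\geq0,\qquad g^{\alpha\beta}=U_-^{-j}f(U_+U_-,X)\quad\text{if }j\leq0,
\]
where in each case $f$ is a real convergent power series. The determinant has weight $0$ and does not vanish at the origin. So $g$ extends analytically as required in Definition \ref{def:regular}.
\end{proof}

\section{Uniqueness of the expansion}\label{sec:unique}

We now prove Theorem \ref{thm:unique}.

\subsection{Continuous metrics}

\begin{prop}\label{prop:almost}
There is an $\eta=\eta(n)>0$ such that $0$ is regular for every $(1+\eta)$-bounded metric on $B_1^+$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:criterion} with $A=2$, it suffices to show that $\rho^2|\Rm|$ is small on $B^+_{1/2}$ if $\eta$ is small. If not, then after dilations there are solutions with $\eta_i\to0$ on the ball of radius $\frac12$ about $p=(1,0)$, with $|\Rm_i|(p)\geq c>0$. Let $q_i$ maximize $(\frac14-|q-p|)^2|\Rm_i|(q)$ over $|q-p|\leq\frac14$. If the maxima are bounded, use the base point $p$. Otherwise use $q_i$, and multiply $h_i$ by $|\Rm_i|(q_i)$, leaving $N_i$ unchanged. In both cases Lemma \ref{le:interior} gives a smooth limit with non-zero curvature at the base point. Since $\eta_i\to0$, the limit is locally isometric to Euclidean space as a metric space, hence flat. This is a contradiction.
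\end{proof}

\begin{cor}\label{cor:cont}
If $h$ and $N/\rho$ have positive definite, respectively positive, limits at $0$, then $0$ is regular.
\end{cor}

\begin{proof}
After a linear change of coordinates preserving the half-space, a rescaling of $W$ and a dilation, Proposition \ref{prop:almost} applies.
\end{proof}

\subsection{Attaching the horizon}\label{subsec:attach}

At a regular point, the analytic extension contains the manifold with boundary
\[
M_+:=\{U_+>0,\ U_-\geq0\}.
\]
Its boundary is a Killing horizon with surface gravity $\kappa$. To compare $M_+$ with other extensions, we use a Riemannian metric built from $g$ and $W$ alone.

Suppose that a continuous non-degenerate Killing horizon is given, for instance $\partial M_+$. The skew endomorphism $\Psi$ defined by $2g(\Psi X,X')=\md W^\flat(X,X')$ is continuous up to the horizon. There, $\Psi X=\omega(X)V$ for $X\in T\Hor$ by \eqref{eq:omega}. So its eigenvalues are $\kappa$, $-\kappa$ and $0$, the first two being simple. Near the horizon, let $-\alpha$ be the eigenvalue with least real part, and let $L$ be its eigenvector, normalized by $g(L,W)=1$. On the horizon, $L$ is null and transversal, and skewness gives $\omega=\kappa L^\flat|_{T\Hor}$. Therefore
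\[
g_R:=g+\alpha^2L^\flat\otimes L^\flat+2\alpha^{-2}W^\flat\otimes W^\flat
\]
is a continuous $W$-invariant Riemannian metric near the horizon, and it induces $\s$ on the horizon. In the interior it depends only on $g$ and $W$. On $M_+$ it is analytic up to the boundary.

\begin{lemma}\label{le:attach}
The extensions $M_+$ at different regular points are analytically compatible. If a continuous non-degenerate Killing horizon is given, then in a flow box of $W$ around a regular point the coordinates of $M_+$ extend to a locally bi-Lipschitz homeomorphism up to the horizon, and this map preserves the lengths of curves in the horizon.
\end{lemma}

\begin{proof}
Extend the flow box to all values of the flow parameter. Since $g_R$ is $W$-invariant, each of the extensions in question is then complete in the direction of $W$. Its boundary points are exactly the limits of those $g_R$-Cauchy sequences whose orbits converge to a point of $\{\rho=0\}$ in the chart. The identification of the interiors is an isometry of $g_R$, so it extends to a local isometry of metric spaces up to the boundary. This gives the second assertion, because for a continuous Riemannian metric the length of a curve is determined by the distance function.

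If both extensions are analytic, the isometry is analytic in the interior. Near an interior point close to the boundary, it is a linear map conjugated by the exponential maps of $g_R$. That expression continues it analytically across the boundary.
\end{proof}

\subsection{Proof of geometric uniqueness}

We use the following form of the main theorem of \cite{KP}.

\begin{thm}[{\cite[Theorem 1.17 and Section 2.5]{KP}}]\label{thm:KP}
Suppose that two real analytic vacuum spacetimes have non-degenerate Killing horizons with the same induced data. Then the map which matches the null geodesics with initial velocity $L$ is an isometry between neighborhoods of the horizons, and it matches the Killing fields.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Near a point of $\Hor$, choose coordinates $(v,y,x)$ with $W=\partial_v$, $\Hor=\{y=0\}$ and $y\geq0$. The components of $g$ are independent of $v$. By Definition \ref{def:cont}, $N^2=y\,a(y,x)$ with $a$ continuous and positive, and $g_{vx^b}=O(y)$. At $y=0$, the component $g_{vy}$ is non-zero and $(g_{x^bx^c})$ is positive definite. Put $\rho=\sqrt y$. For $h=g+N^{-2}W^\flat\otimes W^\flat$ we find
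\[
h_{\rho\rho}=4a^{-1}g_{vy}^2+O(\rho^2),\qquad h_{\rho x^b}=O(\rho),\qquad h_{x^bx^c}=g_{x^bx^c}+O(\rho^2).
\]
By Corollary \ref{cor:cont}, the point is regular. Lemma \ref{le:attach} now provides the analytic atlas and the equality of lengths. By continuity of the eigenvalues of $\Psi$, the function $\kappa$ agrees locally with the constant in Definition \ref{def:regular}. This proves (a).

In (b), the manifold $\Hor$ receives two analytic structures with analytic data. By (a), the identity map between them preserves lengths. By the Myers--Steenrod theorem it is a smooth, hence analytic, isometry. It commutes with the flows of the Killing fields, so it identifies the analytic data. Theorem \ref{thm:KP} gives an isometry near each point of $\Hor$. These isometries preserve the side on which the Killing field is timelike. They agree on overlaps, since they all match the geodesics with initial velocity $L$. They therefore define the required map between suitable collar neighborhoods.
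\end{proof}

\section{Bounded metrics in dimension four}\label{sec:four}

In this section we prove Theorem \ref{thm:bounded}. In view of Theorem \ref{thm:criterion}, the task is to show that
\begin{equation}\label{eq:goal}
\rho^2|\Rm|\to0\quad\text{uniformly as }\rho\to0 .
\end{equation}
For this we may pass to a double cover and assume that $S$ is oriented. Constants may depend on $g$.

\subsection{The twist potential}

Locally, \eqref{eq:vac} provides a function $\psi$ with $\md\psi=N^3{*F}$. It satisfies $|\md\psi|^2=\frac12N^6|F|^2$ and
\begin{equation}\label{eq:psi}
\dv(N^{-3}\n\psi)=0,\qquad\dv(N^{-3}\n N^4)=-N^3|F|^2,\qquad\dv(N^{-3}\n\psi^2)=N^3|F|^2 .
\end{equation}

\begin{lemma}\label{le:twist4}
We have $|\n^j\Rm|\lesssim\rho^{-2-j}$ and $|\n^jN|\lesssim\rho^{1-j}$. The function $\psi$ is globally defined, and can be normalized so that $|\n^j\psi|\lesssim\rho^{4-j}$.
\end{lemma}

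\begin{proof}
The curvature bound is a form of \cite[Theorem 0.2]{And}, and we recall the argument. For $\tilde h=N^2h$, the Ernst map $(\psi,N^2)$ is harmonic into the hyperbolic upper half-plane, and the Ricci tensor of $\tilde h$ is half the pull-back of the hyperbolic metric \cite[Section 2]{And}. By Bochner's formula, the energy density satisfies $\tilde\Delta e\geq ce^2$. Since $\tilde h$ has non-negative Ricci curvature, Laplacian comparison and the maximum principle on an $\tilde h$-ball of radius comparable to $\rho^2$ give $e\lesssim\rho^{-4}$. In dimension $3$ this bounds the full curvature of $\tilde h$. Interior estimates for the Ernst map then give $|\Rm|\lesssim\rho^{-2}$, and Lemma \ref{le:interior} gives the derivative bounds.

In particular, $|N^3{*F}|\lesssim\rho$. Letting $\rho\to0$, we see that this closed form has no periods, and that its primitive $\psi$ tends uniformly to a constant, which we take to be zero. By \eqref{eq:psi}, $N^4$ is a supersolution of the equation for $\psi$. The maximum principle gives $|\psi|\lesssim N^4$, and interior estimates finish the proof.
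\end{proof}

The function $N$ may have local maxima, so we replace it by
\[
u:=(N^4+\psi^2)^{1/4}.
\]
By Lemma \ref{le:twist4}, $|\n^j(u-N)|\lesssim\rho^{5-j}$ and $|\n^jF|\lesssim\rho^{-j}$. Hence \eqref{eq:vac} gives
\begin{equation}\label{eq:u}
\n^2u=u\,\Ric+O(\rho^3),\qquad|\Delta u|+\rho|\n\Delta u|\lesssim\rho^3,\qquad|\Scal|\lesssim\rho^2 .
\end{equation}
Fix a regular value $t_0$ of $u$ with $0<t_0<\min_{\rho=1}u$.

\begin{lemma}\label{le:connected}
For every regular value $t\in(0,t_0]$, the closed surface $\Sigma_t:=\{u=t\}$ is connected.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, $\dv(N^{-3}\n u^4)=0$. By the maximum principle, every component of $\{u<t\}$ approaches $\rho=0$, and every component of $\{u>t\}$ meets $\rho=1$. So both sets are connected. If $\Sigma_t$ had two components, neither would separate. But every closed surface in $(0,1)\times S$ separates, since loops can be pushed away from it towards $\rho=0$.
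\end{proof}

\subsection{The curvature integral}

\begin{prop}\label{prop:finite}
We have $\int\rho\,|\Ric|^2\,\md\mathrm{vol}_h<\infty$.
\end{prop}

\begin{proof}
In this proof, let $k:=|\n u|\lesssim1$ and $\nu:=\n u/k$. Let $K$ and $H$ be the second fundamental form and the mean curvature of the level sets of $u$. For regular values $t$, define
\begin{align*}
I(t)&:=-\frac1t\int_{\Sigma_t}\partial_\nu k,\\
q(t)&:=\int_{\Sigma_t}\frac{|\n^2u|^2-|\n k|^2}{k^2}=\int_{\Sigma_t}\big(|K|^2+|\n^{\Sigma_t}\log k|^2\big).
\end{align*}
By Sard's theorem these are defined for almost all $t$. Set $\Gamma(t):=\int_t^{t_0}q(t')\,\md t'/t'\geq0$. We show that $\Gamma$ is bounded.

For $k_\eta:=\sqrt{k^2+\eta}$, Bochner's formula and \eqref{eq:u} give
\[
\dv(u^{-1}\n k_\eta)\geq\frac{|\n^2u|^2-|\n k_\eta|^2}{u\,k_\eta}-C\rho .
\]
The fraction is non-negative, and $|\n k_\eta|\leq|\n k|$. Integrate over $\{t<u<t_0\}$ and let $\eta\to0$. By Fatou's lemma and the coarea formula,
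\begin{equation}\label{eq:GammaI}
\Gamma(t)\leq I(t)+C .
\end{equation}
In particular, $\Gamma$ is finite and locally absolutely continuous.

By \eqref{eq:u}, $\Ric(\nu,\nu)=t^{-1}\partial_\nu k+O(t^2)$ on $\Sigma_t$. The Gauss equation therefore reads
\[
-2t^{-1}\partial_\nu k=\Scal_{\Sigma_t}+|K|^2-H^2+O(t^2).
\]
By Lemma \ref{le:connected} and the Gauss--Bonnet theorem,
\[
I(t)\leq4\pi+\tfrac12q(t)+Ct^2|\Sigma_t| .
\]
Since $q=-t\Gamma'$, combining this with \eqref{eq:GammaI} yields
\begin{equation}\label{eq:ODE}
(t^2\Gamma)'\leq Ct+Ct^3|\Sigma_t|
\end{equation}
almost everywhere. Here $\int_0^t|\Sigma_{t'}|\,\md t'\lesssim t$ by the coarea formula.

It remains to exclude the Kasner behavior $\Gamma\sim t^{-2}$. For regular $t$, integration by parts gives
\[
\int_t^{t_0}t'I(t')\,\md t'=-\int_{t<u<t_0}\langle\n u,\n k\rangle=\int_{t<u<t_0}k\,\Delta u+\int_{\Sigma_t}k^2-\int_{\Sigma_{t_0}}k^2 .
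\]
The right hand side is bounded, because $k$ and $\Delta u$ are bounded, and hence so is the flux $\int_{\Sigma_t}k$. By \eqref{eq:GammaI}, $\int_0^{t_0}t\,\Gamma(t)\,\md t<\infty$, and so $\liminf_{t\to0}t^2\Gamma(t)=0$. Integrating \eqref{eq:ODE} from $0$ now gives $t^2\Gamma(t)\lesssim t^2$. Thus $\Gamma$ is bounded.

Finally, $\partial_\nu k=\Delta u-kH$, which implies
\[
|\n^2u|^2\lesssim\big(|\n^2u|^2-|\n k|^2\big)+(\Delta u)^2
\]
where $k>0$. Also $\n^2u=0$ almost everywhere on $\{k=0\}$. Since $k\lesssim1$, the bound on $\Gamma$ gives $\int u^{-1}|\n^2u|^2<\infty$. The proposition follows from \eqref{eq:u}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Suppose that $\rho^2|\Ric|\geq c>0$ along a sequence of points with $\rho\to0$. Since $|\n\Ric|\lesssim\rho^{-3}$, a ball of radius $c'\rho$ about each of these points contributes a fixed positive amount to the integral in Proposition \ref{prop:finite}. Infinitely many of these balls are disjoint, which is a contradiction. In dimension $3$ the Ricci tensor determines the curvature, so \eqref{eq:goal} holds.

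By Theorem \ref{thm:criterion}, every point of $\{0\}\times S$ is regular. By Lemma \ref{le:attach}, the local extensions fit together to a real analytic non-degenerate Killing horizon. Theorem \ref{thm:unique}(b) shows that its data determine the metric near it.
\end{proof}

\begin{thebibliography}{GHP}

\bibitem[And]{And} M.~T.~Anderson, \emph{On stationary vacuum solutions to the Einstein equations}, Ann. Henri Poincar\'e \textbf{1} (2000), 977--994; arXiv:gr-qc/0001091.

\bibitem[AS]{AS} G.~Antonelli and G.~Sz\'ekelyhidi, \emph{Removability of non-isolated singularities for Einstein metrics and RCD spaces}, arXiv:2609.01464.

\bibitem[B\"o]{Bo} C.~B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. \textbf{134} (1998), 145--176.

\bibitem[Chr]{Chr} P.~T.~Chru\'sciel, \emph{On analyticity of static vacuum metrics at non-degenerate horizons}, Acta Phys. Polon. B \textbf{36} (2005), 17--26; arXiv:gr-qc/0402087.

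\bibitem[CM]{CM} P.~T.~Chru\'sciel and M.~Mars, \emph{On staticity of bifurcate Killing horizons}, arXiv:2309.15464.

\bibitem[FR]{FR} A.~Freitas and E.~Rodrigues, \emph{On the regularity of the gluing constructions for black holes and photon spheres in static spaces}, arXiv:2612.29207.

\bibitem[GHP]{GHP} G.~W.~Gibbons, S.~A.~Hartnoll and C.~N.~Pope, \emph{Bohm and Einstein--Sasaki metrics, black holes and cosmological event horizons}, Phys. Rev. D \textbf{67} (2003), 084024.

\bibitem[Isr]{Isr} W.~Israel, \emph{Event horizons in static vacuum space-times}, Phys. Rev. \textbf{164} (1967), 1776--1779.

\bibitem[KP]{KP} K.~Kr\"oncke and O.~Petersen, \emph{The asymptotic expansion of the spacetime metric at the event horizon}, arXiv:2110.14619.

\bibitem[MS1]{MS1} M.~Mars and G.~S\'anchez-P\'erez, \emph{Transverse expansion of the metric at null hypersurfaces I. Uniqueness and application to Killing horizons}, arXiv:2405.05377.

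\bibitem[MS2]{MS2} M.~Mars and G.~S\'anchez-P\'erez, \emph{Transverse expansion of the metric at null hypersurfaces II. Existence results and application to Killing horizons}, arXiv:2501.03983.

\bibitem[Mon]{Mon} V.~Moncrief, \emph{Neighborhoods of Cauchy horizons in cosmological spacetimes with one Killing field}, Ann. Physics \textbf{141} (1982), 83--103.

\bibitem[Mor]{Mor} C.~B.~Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem[ST]{ST} Y.~Shi and L.-F.~Tam, \emph{Scalar curvature and singular metrics}, arXiv:1611.04056.

\bibitem[Ste]{Ste} D.~Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\end{thebibliography}

\end{document}
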